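\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lc}{\operatorname{LC}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Polar coordinates on epigraphs and surface area measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rotem's formula for the first variation of the
integral of a log-concave function, in its full generality. In polar
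coordinates on the epigraph, the difference quotient becomes the integral of
a function that tends to $1$, over a fixed set whose measure is the claimed
limit. This function is uniformly bounded whenever that measure is finite.
The proof needs no coarea formula, no Pr\'ekopa--Leindler inequality and no
approximation.
\end{abstract}

\maketitle

\section{Introduction}

The surface area measure $S_K$ of a convex body $K\subseteq\RR^n$ describes
how its volume responds to Minkowski addition: for every convex body $L$,
\begin{equation}\label{eq:bodies}
\lim_{t\to0^+}\frac{|K+tL|-|K|}{t}
=\int_{\partial K}h_L(n_K)\dd\HH^{n-1}
=\int_{\Sph^{n-1}}h_L\dd S_K .
\end{equation}
Here $h_L(u)=\sup_{x\in L}\langle x,u\rangle$ is the support function, $n_K$
is the outer unit normal, and $\HH^{n-1}$ is the Hausdorff measure (see
\cite{Schneider}). We use the same notation for unbounded convex sets, whose
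support functions may take the value $+\infty$.

This note concerns the version of \eqref{eq:bodies} for functions. Let
$\lc_n$ be the class of functions $f=e^{-\phi}$, where
$\phi:\RR^n\to(-\infty,\infty]$ is convex, lower semi-continuous and not
identically $+\infty$. Write $K_f$ for the closure of $\{f>0\}$, and
\[
h_f(y)=\sup_{x\in\RR^n}\big(\langle x,y\rangle-\phi(x)\big)
\]
for the support function of $f$. Sums and dilations are given by
\[
(f\star g)(x)=\sup_{y\in\RR^n}f(y)g(x-y),\qquad (t\cdot g)(x)=g(x/t)^t .
\]
The two sides of \eqref{eq:bodies} then have the following counterparts.

\begin{defn}
Let $f=e^{-\phi}$ and $g$ belong to $\lc_n$, with $0<\int f<\infty$.
\begin{enumerate}
\item The first variation at $f$ in the direction $g$ is
\[
\delta(f,g)=\lim_{t\to0^+}\frac{\int f\star(t\cdot g)-\int f}{t}.
\]
\item The surface area measures of $f$ are the push-forwards
\[
\mu_f=(\nabla\phi)_\sharp(f\dd x)\ \text{ on }\RR^n,\qquad
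\nu_f=(n_{K_f})_\sharp\big(f\dd\HH^{n-1}|_{\partial K_f}\big)
\ \text{ on }\Sph^{n-1}.
\]
\end{enumerate}
\end{defn}

Colesanti and Fragal\`a \cite{CF} expressed $\delta(f,g)$ through these
measures under smoothness and compatibility assumptions on $f$ and $g$.
Cordero-Erausquin and Klartag \cite{CK} studied $\mu_f$ in the case
$\nu_f=0$, and in this case Rotem \cite{Rotem1} proved the formula for every
$g$. He later obtained the general statement \cite[Theorem 1.5]{Rotem2}:

\begin{thm}[Rotem]\label{thm:main}
Let $f,g\in\lc_n$ and $0<\int f<\infty$. Then $\delta(f,g)$ exists in
$(-\infty,\infty]$, and
\begin{equation}\label{eq:main}
\delta(f,g)=\int_{\RR^n}h_g\dd\mu_f+\int_{\Sph^{n-1}}h_{K_g}\dd\nu_f .
\end{equation}
\end{thm}

(If one also admits $g\equiv0$, both sides are trivially $-\infty$.)

The proof in \cite{Rotem2}, which is the only proof of the full statement
known to us, has three stages. Indicators $g=\oo_L$ are treated with the
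anisotropic coarea formula, the Steiner polynomial and a formula for the
distributional gradient of $f$. Compactly supported $g$ are compared with
indicators, using a differentiation lemma for the Legendre transform from
\cite{Rotem1}. General $g$ are reached by truncation and the
Pr\'ekopa--Leindler inequality. Recent variational formulas for other
functionals \cite{BHL,FYZ} also work with level sets, and they restrict $g$
by a support or a comparison condition.

Our goal is to replace the three stages by one change of variables. Apart
from basic facts on convex sets and functions, we will use only the area
formula, Fatou's lemma and the bounded convergence theorem. We will not need
\eqref{eq:bodies}, nor any previously known case of
Theorem~\ref{thm:main}.

The framework is borrowed from earlier work. The closest is that of Ulivelli
\cite{Ulivelli}, who views $\int f$ as a weighted volume of the epigraph of
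$\phi$, approximates epigraphs by compact sets, and applies the weighted
Aleksandrov lemma of Kryvonos and Langharst \cite{KL}. His results on
$\delta(f,g)$ require $g$ to have compact support. Falah and Rotem \cite{FR},
taking Theorem~\ref{thm:main} as known, rewrote its right-hand side as one
integral over the boundary of the epigraph, and we repeat their computation in
Section~\ref{sec:functions}. Differentiating a volume along rays from the
origin is the method of Huang, Lutwak, Yang and Zhang \cite{HLYZ}. It was
adapted to pseudo-cones by Schneider \cite{SchneiderCones}; see also Li and Ye
\cite{LY} for the variation of the Gaussian measure of an epigraph.

What we add is a way to pass to the limit directly when both sets are
unbounded. The radial displacement of the boundary can then be arbitrarily
large, and we make no attempt to control it. Instead we show that the
\emph{weighted Jacobian} of polar coordinates is bounded, unless the
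right-hand side of \eqref{eq:main} is infinite. In that case Fatou's lemma is
enough.

Section~\ref{sec:sets} carries out this argument for convex sets in
$\RR^{n+1}$. Section~\ref{sec:functions} specializes it to epigraphs.

\section{Exponentially weighted volumes}\label{sec:sets}

Denote the last coordinate of $z\in\RR^{n+1}$ by $s(z)$, and let $\gamma$ be
the measure on $\RR^{n+1}$ with density $e^{-s(z)}$. Note that
\begin{equation}\label{eq:shift}
\gamma(A+q)=e^{-s(q)}\gamma(A).
\end{equation}

\begin{defn}
A set $A\subseteq\RR^{n+1}$ is \emph{coercive} if there are $a>0$ and $b\ge0$
such that $s(z)\ge a|z|-b$ for all $z\in A$.
\end{defn}

Translates, closures and Minkowski sums of coercive sets are coercive, and a
closed coercive set has finite $\gamma$-measure.

Throughout this section $E\subseteq\RR^{n+1}$ is a closed coercive convex set
with non-empty interior. Its boundary is locally a Lipschitz graph, and
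$\HH^n$-almost every $p\in\partial E$ has a unique outer unit normal $n_E(p)$.
We ignore the remaining points. Let $\sigma$ be the measure
$e^{-s(p)}\dd\HH^n(p)$ on $\partial E$. For a non-empty convex set
$G\subseteq\RR^{n+1}$ put
\[
D(G)=\lim_{t\to0^+}\frac{\gamma(E+tG)-\gamma(E)}{t},\qquad
I(G)=\int_{\partial E}h_G(n_E)\dd\sigma .
\]

\begin{thm}\label{thm:sets}
The measure $\sigma$ is finite. For every non-empty convex set
$G\subseteq\RR^{n+1}$ the limit $D(G)$ exists and equals
$I(G)\in(-\infty,\infty]$.
\end{thm}

Translating $E$ by $q$ multiplies both $D(G)$ and $I(G)$ by $e^{-s(q)}$, so we
assume that $E$ contains the closed ball of radius $\epsilon>0$ around the
origin. Setting $\ell(p)=\langle p,n_E(p)\rangle=h_E(n_E(p))$, we then have
\[
\epsilon\le\ell(p)\le|p|\qquad(p\in\partial E).
\]

The polar coordinates map $(p,r)\mapsto rp$ is injective on
$\partial E\times(0,\infty)$, since $0\in\inte E$. It sends
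$\partial E\times(0,1]$ into $E$, and $\partial E\times(1,\infty)$ onto the
complement of $E$. Its differential multiplies the $n$ tangent directions by
$r$ and sends $\partial/\partial r$ to $p$, so its Jacobian is $r^n\ell(p)$.
By the area formula \cite[Section 3.3]{EG}, every Borel set $A$ in the image
of this map satisfies
\begin{equation}\label{eq:polar}
\gamma(A)=\int_{\partial E}\int_0^\infty
\oo_A(rp)\,w(p,r)\,\ell(p)\dd r\dd\sigma(p),
\qquad w(p,r)=r^ne^{(1-r)s(p)} .
\end{equation}
As $s\ge-b$ on $E$ for some $b\ge0$, we have $w(p,r)\ge r^ne^{-b}$ for
$0<r\le1$. Hence $\gamma(E)\ge\frac{\epsilon e^{-b}}{n+1}\sigma(\partial E)$,
and $\sigma$ is finite. Since $h_G(n_E)\ge-|q|$ for any $q\in G$, it follows
that $I(G)$ is well defined in $(-\infty,\infty]$.

The next two lemmas will justify the passage to the limit.

\begin{lem}\label{lem:coercive}
If $I(G)<\infty$, then $G$ is coercive.
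\end{lem}

\begin{proof}
Otherwise there are $z_k\in G$ with $s(z_k)<|z_k|/k-k$. Then
$|z_k|\to\infty$, and along a subsequence $z_k/|z_k|$ converges to a unit
vector $v$ with $s(v)\le0$. Thus $h_G(u)=\infty$ whenever
$\langle v,u\rangle>0$. Because $E$ is coercive, the ray from the origin in
direction $v$ leaves $E$, at some point $p_0\in\partial E$. For
$p\in\partial E$ with $|p-p_0|<\epsilon$ we have
\[
\langle p_0,n_E(p)\rangle\ge\ell(p)-|p-p_0|>0,
\]
and so $h_G(n_E(p))=\infty$. These points form a set of positive
$\sigma$-measure, which gives $I(G)=\infty$.
\end{proof}

\begin{lem}\label{lem:bounded}
If $M$ is coercive, then $w$ is bounded on
$\{(p,r):\ p\in\partial E,\ r\ge1,\ rp\in M\}$.
\end{lem}

\begin{proof}
If $s(p)\ge1$, then $w(p,r)\le r^ne^{1-r}$. If $s(p)<1$, put $z=rp\in M$. Then
$r\le|z|/\epsilon$, so
\[
w(p,r)=r^ne^{s(p)-s(z)}\le\epsilon^{-n}|z|^ne^{1+b-a|z|},
\]
where $a,b$ are the constants of $M$. The first bound is a bounded function of
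$r$, and the second is a bounded function of $|z|$.
\end{proof}

We now come to the main computation.

\begin{prop}\label{prop:origin}
If $0\in G$, then $D(G)=I(G)$.
\end{prop}

\begin{proof}
Let $E_t$ be the closure of $E+tG$. The boundary of a convex set is a null
set, so $\gamma(E_t)=\gamma(E+tG)$. Also $E\subseteq E_t\subseteq E_1$ for
$0<t\le1$. Apply \eqref{eq:polar} to $A=E_t\setminus E$ and substitute
\[
r=r_t=1+\frac{t\lambda}{\ell(p)},\qquad\lambda>0 .
\]
If $r_tp\in E_t$, then taking the scalar product with $n_E(p)$ gives
$\ell(p)+t\lambda\le\ell(p)+th_G(n_E(p))$, so $\lambda\le h_G(n_E(p))$.
Therefore
\begin{equation}\label{eq:quotient}
\frac{\gamma(E+tG)-\gamma(E)}{t}
=\int_\Omega\oo_{E_t}(r_tp)\,w(p,r_t)\dd\lambda\dd\sigma(p),
\end{equation}
where
\[
\Omega=\big\{(p,\lambda):\ p\in\partial E,\ 0<\lambda<h_G(n_E(p))\big\}.
\]
This set does not depend on $t$, and its measure is exactly $I(G)$.

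We claim that the integrand tends to $1$ as $t\to0^+$. Fix
$(p,\lambda)\in\Omega$. Clearly $w(p,r_t)\to w(p,1)=1$. Choose $q\in G$ with
$\langle q,n_E(p)\rangle>\lambda$ and set $v=\lambda p/\ell(p)-q$, so that
$\langle v,n_E(p)\rangle<0$. The ray from $p$ in direction $v$ meets
$\inte E$. Indeed, otherwise a hyperplane separating the two would give an
outer unit normal $u$ at $p$ with $\langle v,u\rangle\ge0$, contrary to the
uniqueness of $n_E(p)$. By convexity $p+tv\in E$ for all small $t>0$, and then
\[
r_tp=(p+tv)+tq\in E_t .
\]
This proves the claim.

If $I(G)=\infty$, Fatou's lemma shows that \eqref{eq:quotient} tends to
$\infty$. If $I(G)<\infty$, then $G$ is coercive by
Lemma~\ref{lem:coercive}, and hence so is $E_1$. By Lemma~\ref{lem:bounded}
with $M=E_1$, the integrand is bounded uniformly in $0<t\le1$. As $\Omega$ has
finite measure, \eqref{eq:quotient} tends to $I(G)$ by bounded convergence.
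\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
It remains to remove the assumption $0\in G$. Fix $q\in G$. By
\eqref{eq:shift} we have $\gamma(E+tG)=e^{-ts(q)}\gamma(E+t(G-q))$. The
product rule and Proposition~\ref{prop:origin}, applied to $G-q$, show that
$D(G)$ exists and that
\begin{equation}\label{eq:defect}
D(G)=I(G-q)-s(q)\gamma(E)=I(G)-c(q),\qquad
c(q)=\int_{\partial E}\langle q,n_E\rangle\dd\sigma+s(q)\gamma(E).
\end{equation}
The finite number $c(q)$ does not depend on $G$, so we may compute it by
applying \eqref{eq:defect} to the segment $[0,q]$. For this segment
Proposition~\ref{prop:origin} gives $D([0,q])=I([0,q])<\infty$. Hence
$c(q)=0$.
\end{proof}

\section{From sets to functions}\label{sec:functions}

All that is left is to write out both sides of Theorem~\ref{thm:sets} for a
pair of epigraphs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $f=e^{-\phi}$, $g=e^{-\psi}$ and $K=K_f$, and take
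\[
E=\{(x,s):\ s\ge\phi(x)\},\qquad G=\{(x,s):\ s\ge\psi(x)\}.
\]
These are non-empty closed convex sets. Since $\int f>0$, the interior of $K$
is non-empty. The function $\phi$ is finite and locally Lipschitz there, so
\[
\inte E=\{(x,s):\ x\in\inte K,\ s>\phi(x)\}\ne\emptyset .
\]
It is standard that $0<\int f<\infty$ implies
$\phi(x)\ge\alpha|x|-\beta$ for some $\alpha>0$ and $\beta\ge0$ (see e.g.\
\cite[Lemma 2.5]{CF}). On $E$ this gives
$|x|+|s|\le(1+1/\alpha)(s+2\beta)$. Thus $E$ is coercive and
Theorem~\ref{thm:sets} applies.

We start with $D(G)$. A point $(x,s)$ lies in $E+tG$ if and only if
$s\ge\phi(y)+t\psi\big((x-y)/t\big)$ for some $y$. The integral of $e^{-s}$
over all such $s$ is $\big(f\star(t\cdot g)\big)(x)$. By Fubini's theorem
$\gamma(E+tG)=\int f\star(t\cdot g)$, and likewise $\gamma(E)=\int f$. Hence
$D(G)=\delta(f,g)$.

To compute $I(G)$, split $\partial E=E\setminus\inte E$ into a graph and a
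vertical wall:
\[
\Gamma=\{(x,\phi(x)):\ x\in\inte K\},\qquad
W=\{(x,s):\ x\in\partial K,\ s\ge\phi(x)\}.
\]
Directly from the definitions, $h_G(y,-1)=h_g(y)$ and
$h_G(\theta,0)=h_{K_g}(\theta)$. On $\Gamma$ we have, almost everywhere,
\[
n_E=\frac{(\nabla\phi,-1)}{\sqrt{1+|\nabla\phi|^2}},\qquad
\dd\HH^n=\sqrt{1+|\nabla\phi|^2}\dd x .
\]
The square roots cancel by the homogeneity of $h_G$, and $\partial K$ is a
Lebesgue null set, so
\[
\int_\Gamma h_G(n_E)\dd\sigma=\int_{\inte K}h_g(\nabla\phi)\,e^{-\phi}\dd x
=\int_{\RR^n}h_g\dd\mu_f .
\]
On $W$ we have $n_E=(n_K(x),0)$ almost everywhere and
$\dd\HH^n=\dd s\dd\HH^{n-1}(x)$, so
\[
\int_Wh_G(n_E)\dd\sigma
=\int_{\partial K}\int_{\phi(x)}^\infty h_{K_g}(n_K(x))\,e^{-s}
\dd s\dd\HH^{n-1}(x)
=\int_{\Sph^{n-1}}h_{K_g}\dd\nu_f .
\]
Both integrals lie in $(-\infty,\infty]$, because $h_G(n_E)$ is bounded from
below and $\sigma$ is finite. Their sum is $I(G)$, and \eqref{eq:main} follows
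from $D(G)=I(G)$.
\end{proof}

The basic finiteness and centering properties of $(\mu_f,\nu_f)$, which were
proved in \cite{Rotem2}, come out of the same argument.

\begin{cor}
Let $f\in\lc_n$ and $0<\int f<\infty$. Then $\mu_f$ and $\nu_f$ are finite,
$\mu_f$ has a finite first moment, and
\[
\int_{\RR^n}y\dd\mu_f(y)+\int_{\Sph^{n-1}}\theta\dd\nu_f(\theta)=0 .
\]
\end{cor}

\begin{proof}
Splitting $\partial E$ as above gives
\[
\int_{\RR^n}\sqrt{1+|y|^2}\dd\mu_f(y)+\nu_f(\Sph^{n-1})
=\sigma(\partial E)<\infty .
\]
The last assertion is the identity $c(q)=0$ for the vectors $q=(v,0)$,
$v\in\RR^n$.
\end{proof}

\end{document}
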